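\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lead}{lead}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[States with infinitesimal values, and Diem's problem]{States with infinitesimal values, and Diem's problem\\ on lattice-ordered rings with positive squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1968 Diem asked whether a lattice-ordered ring in which every square is positive, and which has no non-zero nilpotent $\ell$-ideals, can contain a non-zero positive nilpotent element. This was known to be impossible for Archimedean rings and, by a 1983 theorem of Steinberg, for rings with identity. We prove that it is impossible in general. In particular, every $\ell$-prime lattice-ordered ring with positive squares is an $\ell$-domain. We phrase the proof in terms of states with values in arbitrary ordered groups instead of the real numbers, adapting a definition of Kroupa and Marra. For such states the Cauchy--Schwarz inequality produces infinitesimals, and we find two monomials each of which is infinitesimal with respect to the other. Our first main result, derived from this, is that $x^2=0$ implies $xRxRx=0$ in every partially ordered ring $R$ with positive squares. Neither an identity nor a lattice order is needed. Our second main result determines the kernel of the universal state of the ring freely generated by a positive square-zero element and other positive elements. It shows that the first result is best possible, even for lattice-ordered rings.
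\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the behaviour of nilpotent elements in lattice-ordered rings, or ``$\ell$-rings'', in which the square of every element is positive. The first examples of such rings are the $f$-rings of Birkhoff and Pierce \cite{BP}, that is, the subdirect products of totally ordered rings. There the matter is simple. If $a,r\geq 0$ and $a^2=0$ in a totally ordered ring, then either $ar\leq ra$ or $ra\leq ar$, and in both cases $ara=0$. So $a$ generates a nilpotent $\ell$-ideal. For general $\ell$-rings nothing of the kind holds, as real matrices with the entrywise order show.

Diem \cite{Diem} asked whether positivity of squares is enough.

\begin{quote}
\emph{Diem's problem.} Let $R$ be an $\ell$-ring with positive squares and without non-zero nilpotent $\ell$-ideals. Must every positive nilpotent element of $R$ be zero?
\end{quote}

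\noindent The problem is also stated in the form: is every $\ell$-prime $\ell$-ring with positive squares an $\ell$-domain? Diem himself dealt with Archimedean rings. Steinberg \cite{St83} obtained an affirmative answer for rings with identity. In that case $(1-a)^2\geq 0$ places each positive square-zero element $a$ below $1$, so that multiplication by $a$ preserves disjointness and $f$-ring techniques become available. For further partial results see the books \cite{StBook,Ma}. To the best of our knowledge the general case, with no identity and no Archimedean hypothesis, has remained open. We show that the answer is affirmative.

Our definitions of state and universal state are adapted from the work of Kroupa and Marra \cite{KM} on MV-algebras and lattice-groups. They let states take values in any Abelian $\ell$-group, in place of $\R$. Among these states there is a universal one, and its codomain may contain infinitesimals that no real-valued state detects. We transfer these definitions to rings; the MV-algebraic and polyhedral machinery of \cite{KM} will not be required. A real-valued state annihilates every product with a positive square-zero factor, by the Cauchy--Schwarz inequality. This explains the Archimedean case, but says nothing about infinitesimal elements. For a state with arbitrary values, the same inequality says instead that one product is infinitesimal \emph{with respect to a specified other product}. The crux of the paper is that two such comparisons can be made to run in opposite directions, which forces both products to vanish.

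States of rings are introduced in Section \ref{s:states}. In Section \ref{s:square} we prove our first main result, Theorem \ref{t:main}: in any partially ordered ring $R$ with positive squares,
\[
x^2=0\quad\Longrightarrow\quad xRxRx=0.
\]
Here $x$ need not be positive, and the order need not be directed. Section \ref{s:diem} draws the consequences. A prime ring that admits such an order is a domain (Corollary \ref{c:prime}). If the order is directed, the nilpotent elements form an ideal (Theorem \ref{t:nil}). Diem's problem is solved in Theorem \ref{t:diem}. In Section \ref{s:universal} we compute the kernel of the universal state of a generic ring with a square-zero element (Theorem \ref{t:kernel}). This is our second main result. It shows that $xRxRx$ cannot be replaced by $xRx$ above, even when $R$ is an $\ell$-ring and $x$ is positive.

Rings are associative, and are not assumed to be commutative or to have an identity. ``Positive'' means ``$\geq 0$''. Only elementary facts about $\ell$-groups and $\ell$-rings are used; see \cite{BKW,StBook}.

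\section{States of rings, and infinitesimals}\label{s:states}

\begin{definition}[Cones]
A \emph{cone} in a ring $R$ is a subset $P$ that is closed under addition and multiplication and contains $x^2$ for each $x\in R$. If $P\cap -P=\{0\}$, we write $x\leq y$ for $y-x\in P$, and call $R$ a \emph{partially ordered ring with positive squares}. It is \emph{directed} if $R=P-P$, and it is an \emph{$\ell$-ring with positive squares} if $\leq$ is a lattice order.
\end{definition}

We write $P^1\coloneqq P\cup\{1\}$, where $1$ is a formal symbol that acts as an identity.

\begin{definition}[States]
Let $R$ be a ring with a cone $P$, and let $G$ be a partially ordered Abelian group. A \emph{state} of $R$ with values in $G$ is an additive map $s\colon R\to G$ such that $s(p)\geq 0$ for all $p\in P$.
\end{definition}

As there is no unit, we impose no normalisation. Two observations will be used repeatedly. First, if $s$ is a state and $c,d\in P^1$, then
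\begin{equation}\label{eq:translate}
z\longmapsto s(czd)
\end{equation}
is a state. Second, the identity map of a partially ordered ring with positive squares is a state, with values in the additive group of the ring. Thus a ring always has enough states in the present sense, whether or not it has enough real-valued ones.

A state $\upsilon_R\colon R\to\Upsilon R$ with values in an Abelian $\ell$-group is \emph{universal} if each state of $R$ with values in an Abelian $\ell$-group $G$ equals $h\upsilon_R$ for exactly one $\ell$-homomorphism $h\colon\Upsilon R\to G$. The following is the counterpart of the existence result in \cite[Section 4]{KM}; cf.\ also \cite[Appendice A.2]{BKW}.

\begin{proposition}\label{p:universal}
Every ring with a cone has a universal state.
\end{proposition}
\begin{proof}
In the variety of Abelian $\ell$-groups, let $\Upsilon R$ be presented by generators $\upsilon_R(x)$, for $x\in R$, and relations $\upsilon_R(x+y)=\upsilon_R(x)+\upsilon_R(y)$ and $\upsilon_R(p)\wedge 0=0$, for $x,y\in R$ and $p\in P$. An assignment of the generators satisfies these relations exactly when it is a state.
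\end{proof}

For elements $g,h$ of a partially ordered Abelian group, we write $g\ll h$, and say that $g$ is \emph{infinitesimal with respect to} $h$, if $ng\leq h$ for all $n\in\Z$. An $\ell$-group is Archimedean if, and only if, $g\ll h$ always entails $g=0$.

\begin{lemma}\label{l:asym}
If $g\ll 0$ then $g=0$. If $g\ll h$ and $h\ll g$, then $g=h=0$.
\end{lemma}
\begin{proof}
For the first assertion take $n=\pm1$. For the second, $n=0$ gives $g,h\geq 0$. Moreover $2g\leq h\leq g$, so $g\leq 0$. Hence $g=0$, and then $h=0$.
\end{proof}

\begin{lemma}[Cauchy--Schwarz]\label{l:cs}
If $s$ is a state of $R$, and $x,y\in R$ with $s(y^2)=0$, then $s(xy+yx)\ll s(x^2)$.
\end{lemma}
\begin{proof}
For each $n\in\Z$ we have $0\leq s\big((x-ny)^2\big)=s(x^2)-n\,s(xy+yx)$.
\end{proof}

\begin{remark}
For the identity state, Lemma \ref{l:cs} is a standard tool in the theory of rings with positive squares; see \cite{Diem,StBook}. It settles the Archimedean case of Diem's problem at once: if $a,b\geq 0$ and $a^2=0$, then $ab+ba\ll b^2$, so $ab=ba=0$. We shall apply the lemma to states of the form \eqref{eq:translate}, which can annihilate $y^2$ even when $y$ is not known to be nilpotent.
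\end{remark}

\section{Elements of square zero}\label{s:square}

The aim of this section is the following result.

\begin{theorem}\label{t:main}
Let $R$ be a partially ordered ring with positive squares, and let $x\in R$ satisfy $x^2=0$. Then $xrxtx=0$ for all $r,t\in R$. Consequently, the ideal generated by $x$ has cube zero.
\end{theorem}

We prepare the proof with five lemmas. The first two hold for every state of every ring $R$ with a cone $P$.

\begin{lemma}\label{l:two}
Let $s$ be a state of $R$, let $a,c\in P$ with $a^2=0$, and let $u,v\in R$. Then
\begin{align}
s(auavc)&\ll s(au^2c),\label{eq:right}\\
s(cvaua)&\ll s(cu^2a).\label{eq:left}
\end{align}
\end{lemma}
\begin{proof}
Consider the state $s'(z)\coloneqq s(azc)$ and the element $y\coloneqq av$. Since $ay=0$, we have $s'(y^2)=0$ and $s'(uy+yu)=s(auavc)$. Lemma \ref{l:cs} gives \eqref{eq:right}. For \eqref{eq:left}, argue in the same way with $s'(z)\coloneqq s(cza)$ and $y\coloneqq va$.
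\end{proof}

The next lemma is the key step.

\begin{lemma}\label{l:cycle}
Let $a,b\in P$ with $a^2=0$. Then every state of $R$ vanishes at
\[
w(a,b)\coloneqq a\,b\,a\,b^2a\,b\,a\,b^2a.
\]
\end{lemma}
\begin{proof}
Let $s$ be a state. Put $w\coloneqq w(a,b)$ and $w'\coloneqq a\,b\,a\,b\,a\,b^3a\,b^2a$. The factorisations
\[
w'=a\,(bab)\,a\,(b^3)\,(ab^2a),\qquad w=a\,(bab)^2\,(ab^2a)
\]
show that \eqref{eq:right}, with $u=bab$, $v=b^3$ and $c=ab^2a$, reads $s(w')\ll s(w)$. The factorisations
\[
w=(aba)\,(b^2)\,a\,(bab^2)\,a,\qquad w'=(aba)\,(bab^2)^2\,a
\]
show that \eqref{eq:left}, with $u=bab^2$, $v=b^2$ and $c=aba$, reads $s(w)\ll s(w')$. By Lemma \ref{l:asym}, $s(w)=0$.
\end{proof}

For the remainder of the section, $R$ is a partially ordered ring with positive squares, and we apply the foregoing to its identity state.

\begin{lemma}\label{l:anti}
If $x^2=y^2=0$, then $xy+yx=0$, and hence $(x+y)^2=0$.
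\end{lemma}
\begin{proof}
By Lemma \ref{l:cs}, $xy+yx\ll 0$. Apply Lemma \ref{l:asym}.
\end{proof}

\begin{lemma}\label{l:seven}
If $a,b\geq 0$ and $a^2=0$, then $(ab)^7=0$.
\end{lemma}
\begin{proof}
Put $c\coloneqq b+ba$. Then $c\geq b\geq 0$ and $c^2\geq (ba)b$. Therefore, by Lemma \ref{l:cycle},
\[
0=w(a,c)\geq a\,b\,a\,(bab)\,a\,b\,a\,(bab)\,a=(ab)^6a\geq 0.
\]
Thus $(ab)^6a=0$, and we multiply on the right by $b$.
\end{proof}

We now remove the positivity assumptions.

\begin{lemma}\label{l:nilp}
If $x^2=0$, then $xr$ is nilpotent for every $r\in R$.
\end{lemma}
\begin{proof}
The elements $p\coloneqq(xr)^2$ and $q\coloneqq(rx)^2$ are positive, and $qp=0$. Let $e_1,e_2,b_1,b_2$ be positive, and put $a\coloneqq p(e_1+e_2)q$ and $b\coloneqq b_1+b_2$. Then $a\geq 0$ and $a^2=0$, so $(ab)^7=0$ by Lemma \ref{l:seven}. Every product of seven factors of the form $pe_iqb_j$ lies between $0$ and $(ab)^7$, and so vanishes. Expanding, we obtain
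\begin{equation}\label{eq:expand}
\big(p\,(e_1-e_2)\,q\,(b_1-b_2)\big)^7=0.
\end{equation}
Choose
\[
e_1\coloneqq(x+xr)^2,\quad e_2\coloneqq(xr)^2,\quad b_1\coloneqq(r+xr)^2,\quad b_2\coloneqq r^2+(xr)^2.
\]
Then $e_1-e_2=xrx$ and $b_1-b_2=rxr+xr^2$. Since $qx=0$, the element raised to the seventh power in \eqref{eq:expand} is
\[
(xr)^2\cdot xrx\cdot(rx)^2\cdot rxr=(xr)^7.
\]
Hence $(xr)^{49}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:anti} gives the implication
\begin{equation}\label{eq:kill}
z^2=0\ \text{ and }\ xz=0\quad\Longrightarrow\quad zx=0.
\end{equation}
Fix $r\in R$ and put $y\coloneqq xr$, so that $xy=0$. By Lemma \ref{l:nilp} there is a least integer $k\geq 2$ with $y^{2k}=0$. Applying \eqref{eq:kill} to $z=y^k$ yields $y^kx=0$, whence $y^{k+1}=0$. If $k\geq 3$, then $k+1\leq 2(k-1)$, against the minimality of $k$. So $k=2$ and $y^2x=0$. We have shown that
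\begin{equation}\label{eq:diag}
xrxrx=0\qquad\text{for all } r\in R.
\end{equation}
Replacing $r$ by $r+t$ in \eqref{eq:diag} gives $xrxtx=-xtxrx$. Hence $z\coloneqq xrxt$ satisfies
\[
z^2=(xrxtx)\,rxt=-(xtxrx)\,rxt=-xt\,(xrxrx)\,t=0.
\]
As $xz=0$, from \eqref{eq:kill} we conclude that $xrxtx=zx=0$.

Finally, a product of three elements of the ideal generated by $x$ is a sum of terms each of which has a factor $x^2$ or a factor $xrxtx$. So it is zero.
\end{proof}

\section{Radicals, and the solution of Diem's problem}\label{s:diem}

We begin with a consequence in which the order occurs only in the hypothesis.

\begin{corollary}\label{c:prime}
Suppose that the ring $R$ admits a partial order with positive squares. If $R$ is semiprime, then it has no non-zero nilpotent elements. If $R$ is prime, then it is a domain.
\end{corollary}
\begin{proof}
A non-zero nilpotent element has a non-zero power of square zero, and this generates a nilpotent ideal by Theorem \ref{t:main}. The first assertion follows. If $R$ is prime and $xy=0$, then $(yrx)^2=0$ for every $r$. So $yRx=0$ by the first assertion, and therefore $x=0$ or $y=0$.
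\end{proof}

An ideal $J$ is \emph{convex} if $0\leq x\leq y\in J$ entails $x\in J$. In that case the image of the cone makes $R/J$ a partially ordered ring with positive squares, which is directed if $R$ is. An \emph{$\ell$-ideal} of an $\ell$-ring is an ideal $J$ such that $y\in J$ and $|x|\leq|y|$ entail $x\in J$. The quotient by an $\ell$-ideal is an $\ell$-ring.

\begin{lemma}\label{l:J}
Let $R$ be a directed partially ordered ring with positive squares. There is a convex ideal $J(R)$ that has cube zero and contains every positive element of square zero. If $R$ is an $\ell$-ring, then $J(R)$ is an $\ell$-ideal.
\end{lemma}
\begin{proof}
Let $S$ be the set of positive elements of square zero. It is closed under addition by Lemma \ref{l:anti}. Let $E$ be the set of finite sums of elements $uav$ with $a\in S$ and $u,v\in P^1$, and define
\[
J(R)\coloneqq\{x\in R\mid -e\leq x\leq e\ \text{ for some } e\in E\}.
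\]
This is a convex additive subgroup that contains $S$ and is closed under multiplication by positive elements on either side. Since $R$ is directed, it is an ideal. In an $\ell$-ring the defining condition reads $|x|\leq e$, so $J(R)$ is then an $\ell$-ideal.

Given $a_1,a_2,a_3\in S$ and $r,t\in P^1$, put $a\coloneqq a_1+a_2+a_3\in S$. By Theorem \ref{t:main},
\[
0\leq a_1ra_2ta_3\leq arata=0.
\]
Thus any product of three elements of $E$ is zero. So is any product of three elements each of which lies between $0$ and an element of $E$. Every $x\in J(R)$ is a difference of two such elements, namely $x=(x+e)-e$. Hence $J(R)^3=0$.
\end{proof}

Define convex ideals $J_0\subseteq J_1\subseteq\cdots$ of $R$ by $J_0\coloneqq 0$ and $J_{k+1}/J_k\coloneqq J(R/J_k)$. They are $\ell$-ideals when $R$ is an $\ell$-ring. Since $J_{k+1}^3\subseteq J_k$, we have
\begin{equation}\label{eq:Jk}
J_k^{\,3^k}=0.
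\end{equation}
Moreover,
\begin{equation}\label{eq:inJk}
a\geq 0\ \text{ and }\ a^{2^k}=0\quad\Longrightarrow\quad a\in J_k.
\end{equation}
Indeed, if $i<k$ and $a^{2^{k-i}}\in J_i$, then the image of $a^{2^{k-i-1}}$ in $R/J_i$ is positive and of square zero, so $a^{2^{k-i-1}}\in J_{i+1}$. Induction on $i$ gives \eqref{eq:inJk}.

\begin{theorem}\label{t:nil}
Let $R$ be a directed partially ordered ring with positive squares. If $x^{2^k}=0$ with $k\geq 1$, then the ideal $K$ generated by $x$ satisfies $K^{3^k}=0$. In particular, the nilpotent elements of $R$ form an ideal.
\end{theorem}
\begin{proof}
By \eqref{eq:inJk}, applied to the positive element $x^2$, we have $x^2\in J_{k-1}$. Theorem \ref{t:main}, applied in $R/J_{k-1}$, gives $K^3\subseteq J_{k-1}$. Now use \eqref{eq:Jk}. The last assertion holds because a sum of two nilpotent ideals is nilpotent.
\end{proof}

A non-zero $\ell$-ring is \emph{$\ell$-prime} if the product of any two non-zero $\ell$-ideals is non-zero. It is an \emph{$\ell$-domain} if $a,b>0$ entails $ab>0$. An $\ell$-ideal $Q$ of $R$ is $\ell$-prime if $R/Q$ is.

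\begin{theorem}[Solution of Diem's problem]\label{t:diem}
Let $R$ be an $\ell$-ring with positive squares.
\begin{enumerate}
\item If $R$ has no non-zero nilpotent $\ell$-ideals, then it has no non-zero positive nilpotent elements.
\item If $R$ is $\ell$-prime, then it is an $\ell$-domain. Moreover, its elements of square zero then form an ideal $N$, and $R/N$ is a domain.
\item The set $L\coloneqq\{x\in R\mid |x|\text{ is nilpotent}\}$ is an $\ell$-ideal. It equals both the union of the nilpotent $\ell$-ideals and the intersection of the $\ell$-prime $\ell$-ideals. Thus $R/L$ is a subdirect product of $\ell$-domains.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{eq:Jk} every $J_k$ is zero. Apply \eqref{eq:inJk}.

(2) Write $J\coloneqq J(R)$, and suppose $J\neq 0$. The set $A\coloneqq\{x\mid |x|J=0\}$ is an $\ell$-ideal with $AJ=0$, so $A=0$. Since $J^3=0$, the product of two positive elements of $J$ lies in $A$, and is therefore zero. But then every positive element of $J$ lies in $A$, a contradiction. So $J=0$, and $R$ has no non-zero positive nilpotent elements.

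Now let $a,b\geq 0$ with $ab=0$. For $r\in P^1$ the element $bra$ is positive and of square zero, hence zero. Every element of the $\ell$-ideal generated by $a$ is bounded in absolute value by a sum of elements $uav$ with $u,v\in P^1$, and likewise for $b$. So the $\ell$-ideals generated by $b$ and by $a$ have product zero. It follows that $a=0$ or $b=0$, and $R$ is an $\ell$-domain.

If $x$ is nilpotent, then so is the positive element $x^2$, whence $x^2=0$. Thus $N$ is the set of all nilpotent elements, which is an ideal by Theorem \ref{t:nil}. It is proper, since it contains no strictly positive element. If $xy\in N$, then $x^2y^2=x(xy)y$ is a positive element of $N$, hence zero. Therefore $x^2=0$ or $y^2=0$.

(3) By \eqref{eq:Jk} and \eqref{eq:inJk} we have $L=\bigcup_k J_k$, and each $J_k$ is a nilpotent $\ell$-ideal. Every nilpotent $\ell$-ideal is plainly contained in $L$. By (2), every $\ell$-prime $\ell$-ideal contains $L$. Conversely, let $x\notin L$. By Zorn's Lemma there is an $\ell$-ideal $Q$ that is maximal among those containing no power of $|x|$. Any two $\ell$-ideals that properly contain $Q$ contain powers of $|x|$, so their product is not contained in $Q$. Thus $Q$ is $\ell$-prime, and $x\notin Q$. The last assertion now follows from (2).
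\end{proof}

\begin{remark}
For rings with identity, Steinberg \cite{St83} obtains the stronger conclusion that an $\ell$-prime $\ell$-ring with positive squares is a domain. Without an identity, the ideal $N$ in item (2) cannot be dispensed with. Order $\Z^2$ coordinatewise, and set
\[
(x_1,x_2)(y_1,y_2)\coloneqq\big((x_1+x_2)(y_1+y_2),\,0\big).
\]
This is an $\ell$-domain with positive squares in which $(1,-1)$ annihilates every element.
\end{remark}

\section{The universal state of a generic square-zero element}\label{s:universal}

Let $B$ be a non-empty set, and let $a\notin B$. Write $T$ for the free ring without identity on $\{a\}\cup B$, modulo the ideal generated by $a^2$. Its additive group is free on the non-empty words that have no factor $aa$; we call these \emph{basic}. Equip $T$ with the least cone $P$ containing $\{a\}\cup B$. If $I$ is the ideal generated by $a$, then $I^k$ is spanned by the basic words with at least $k$ occurrences of $a$.

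The pair $(T,P)$ is generic in the following sense. Choose a positive square-zero element, and positive elements indexed by $B$, in any $\ell$-ring with positive squares. This choice determines a ring homomorphism on $T$, which is a state and so factors through $\upsilon_T$. Hence every polynomial in $\ker\upsilon_T$ vanishes at every such choice. We determine this kernel, and show that no other polynomial does so.

\begin{theorem}\label{t:kernel}
With the notation above, the following hold.
\begin{enumerate}
\item Every state of $T$ vanishes on $I^3$.
\item There are an $\ell$-ring $R$ with positive squares and a ring homomorphism $h\colon T\to R$ such that $h$ is a state and $\ker h=I^3$.
\item The kernel of the universal state $\upsilon_T$ is $I^3$.
\item Every real-valued state of $T$ vanishes on $IT+TI$, and $\Upsilon T$ is not Archimedean.
\end{enumerate}
\end{theorem}

Item (2) requires a construction. For $d=0,1,2$, let $T_d$ be the span of the basic words with exactly $d$ occurrences of $a$. We identify $T/I^3$ with the graded ring $T_0\oplus T_1\oplus T_2$.

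Fix a total order on $B$. Order the words over $B$, including the empty one, first by length and then lexicographically. Next, order the words $u_0au_1\cdots au_d$ with $d$ occurrences of $a$, basic or not, by comparing the tuples $(u_0,\ldots,u_d)$ lexicographically. Concatenation of words corresponds to the operation
\[
(u_0,\ldots,u_d)\cdot(v_0,\ldots,v_e)=(u_0,\ldots,u_{d-1},u_dv_0,v_1,\ldots,v_e),
\]
and so is strictly increasing in each argument. For $0\neq f\in T_d$, let $\lead f$ be the greatest word that occurs in $f$, and write $f\succ 0$ if its coefficient is positive. This makes each $T_d$ a totally ordered group.

We need a second order on $T_1$. Split $T_1$ into four direct summands, according to whether or not a word begins with $a$, and whether or not it ends with $a$. Write $f\sqsupseteq 0$ if each of the four components of $f$ is $\succeq 0$. This is a lattice order, being a product of four total orders. Clearly $f\sqsupseteq 0$ entails $f\succeq 0$; that is, the identity map of $T_1$ is a positive map from the lattice order to the total one.

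\begin{lemma}\label{l:lead}
Let $p\in T_0$ with $p\succ 0$.
\begin{enumerate}
\item If $f\in T_d$ and $f\succ 0$, then $pf\succ 0$ and $fp\succ 0$.
\item If $f\in T_1$, then $f^2\succeq 0$.
\item If $f,g\in T_1$ and $f,g\sqsupseteq 0$, then $pf\sqsupseteq 0$, $fp\sqsupseteq 0$, and $fg\succeq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\in T_d$ and $g\in T_e$ be non-zero, with $d+e\leq 2$. Since concatenation is strictly increasing, the word $\lead f\cdot\lead g$ is the leading word of $fg$ whenever it is basic, and its coefficient is then the product of the leading coefficients. This word is basic unless $\lead f$ ends with $a$ and $\lead g$ begins with $a$. Item (1) follows.

For item (2), the only word with a single $a$ that both begins and ends with $a$ is $a$ itself, and this is the least word in $T_1$. So either $f^2\succ 0$, or $f$ is an integer multiple of $a$ and $f^2=0$.

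For item (3) we may assume, by additivity, that each of $f$ and $g$ is non-zero and lies in one of the four summands. Then each of $pf$ and $fp$ lies in one summand, and item (1) applies. If the words of $f$ end with $a$ and those of $g$ begin with $a$, then $fg=0$. Otherwise $fg\succ 0$.
\end{proof}

Let $\theta$ be the ring endomorphism of $T_0$ with $\theta(b)=2b$ for $b\in B$. It multiplies a word of length $n\geq 1$ by $2^n$. Hence
\begin{equation}\label{eq:theta}
p\succ 0\quad\Longrightarrow\quad\theta(p)\succ 0\ \text{ and }\ \theta(p)-p\succ 0.
\end{equation}
On the group $R\coloneqq T_0\times T_1\times T_1\times T_2$ define a multiplication by
\[
(p,f,f',m)(q,g,g',n)\coloneqq\big(pq,\ pg+fq,\ \theta(p)g'+f'\theta(q),\ pn+mq+fg\big).
\]
This is an associative ring. Indeed, it is the split square-zero extension of $T/I^3$ by a second copy of $T_1$, on which $p+f+m$ acts on either side as $\theta(p)$. The second copy of $T_1$ will carry the total order, and the first one the lattice order. Precisely, declare $(p,f,f',m)$ to be positive if one of the following holds:
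\begin{itemize}
\item $p\succ 0$;
\item $p=0$, $f\sqsupseteq 0$, and $f'\succ f$;
\item $p=0$, $f\sqsupseteq 0$, $f'=f$, and $m\succeq 0$.
\end{itemize}

\begin{lemma}\label{l:example}
With this order, $R$ is an $\ell$-ring with positive squares.
\end{lemma}
\begin{proof}
In the coordinates $(p,f,f'-f,m)$, the ordered group $R$ is
\[
(T_0,\succeq)\times_{\rm lex}\Big((T_1,\sqsupseteq)\times\big((T_1,\succeq)\times_{\rm lex}(T_2,\succeq)\big)\Big).
\]
The first factor of each lexicographic product is totally ordered, so $R$ is an $\ell$-group.

Let $x=(p,f,f',m)$ and $y=(q,g,g',n)$ be positive. If $p,q\succ 0$, then $pq\succ 0$. If $p=q=0$, then $xy=(0,0,0,fg)$, which is positive by Lemma \ref{l:lead}(3). Suppose that $p\succ 0$ and $q=0$. Then
\[
xy=\big(0,\ pg,\ \theta(p)g',\ pn+fg\big),
\]
where $pg\sqsupseteq 0$. The third coordinate minus the second is
\[
\theta(p)(g'-g)+\big(\theta(p)-p\big)g.
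\]
Here $g'-g\succeq 0$ and $g\succeq 0$. By \eqref{eq:theta} and Lemma \ref{l:lead}(1), the displayed element is $\succ 0$ unless $g=g'=0$. In the latter case $n\succeq 0$ and $xy=(0,0,0,pn)$. So $xy$ is positive in either case. The case $p=0$, $q\succ 0$ is symmetric.

Finally, let $x=(p,f,f',m)$ be arbitrary. If $p\neq 0$, the first coordinate of $x^2$ is $p^2\succ 0$. If $p=0$, then $x^2=(0,0,0,f^2)$, which is positive by Lemma \ref{l:lead}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kernel}]
(1) Since $T=P-P$, the subgroup $P\cap-P$ is an ideal, and the quotient is a partially ordered ring with positive squares. By Theorem \ref{t:main}, $I^3\subseteq P\cap-P$. Every state vanishes on $P\cap -P$.

(2) Take $R$ as in Lemma \ref{l:example}, and set $h(a)\coloneqq(0,a,a,0)$ and $h(b)\coloneqq(b,0,0,0)$ for $b\in B$. These elements are positive, and $h(a)^2=0$. So $h$ extends to a ring homomorphism on $T$. The inverse image of the cone of $R$ is a cone containing the generators, so $h$ is a state, and $I^3\subseteq\ker h$ by (1). Deleting the third coordinate is a ring homomorphism $R\to T/I^3$, and its composite with $h$ is the quotient map. Hence $\ker h\subseteq I^3$.

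(3) The state $h$ factors through $\upsilon_T$. By (1) and (2), $I^3\subseteq\ker\upsilon_T\subseteq\ker h=I^3$.

(4) Let $s$ be a state, let $b\in B$, and let $u,v$ be possibly empty words. Lemma \ref{l:cs}, applied to the state $z\mapsto s(uzv)$, gives
\[
s(uabv)+s(ubav)\ll s(ub^2v).
\]
If $s$ is real-valued, the left-hand side is zero, and hence so are its two non-negative summands. The words $uabv$ and $ubav$ span $IT+TI$. For $s=\upsilon_T$, on the other hand, we get $\upsilon_T(ab+ba)\ll\upsilon_T(b^2)$, while $\upsilon_T(ab+ba)\neq 0$ by (3).
\end{proof}

\begin{corollary}\label{c:sharp}
There is an $\ell$-ring with positive squares containing positive elements $a$ and $b$ such that $a^2=0$ and $(ab)^2\neq 0$. In particular $aba\neq 0$, so the exponent $3$ in Theorem \ref{t:main} cannot be lowered.
\end{corollary}
\begin{proof}
The word $abab$ is not in $I^3$. Apply Theorem \ref{t:kernel}(2).
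\end{proof}

\section{Further research}
Two questions are left open. The bound $3^k$ in Theorem \ref{t:nil} is optimal for $k=1$ by Corollary \ref{c:sharp}, but we do not know the optimal bound for larger $k$. Finding it would amount to extending Theorem \ref{t:kernel} from the relation $a^2=0$ to $a^n=0$. Secondly, for rings with identity Steinberg \cite{St83} treats polynomial constraints more general than $x^2\geq 0$. Our argument does not cover these. Already under the constraint $x^4\geq 0$, the analogue of Lemma \ref{l:two} bounds a monomial by a sum of several monomials, and we do not know whether such comparisons can be closed up as in Lemma \ref{l:cycle}.

\end{document}
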